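# Temporal Spanners in Randomly Ordered Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a temporal graph each edge is available at a specific time, and paths must respect these times. Kempe, Kleinberg, and Kumar asked whether temporal connectivity can always be preserved by a sparse subgraph. In the worst case $\Omega(n^2)$ edges are needed. About $2n$ suffice for a temporally connected Erdős–Rényi graph with randomly ordered edges.

We study the case in which the underlying graph is arbitrary and only the order of its edges is random. We show that for every $n$-vertex graph, $n^{3/2}$ edges preserve all temporal reachabilities, up to a polylogarithmic factor, and that the exponent $3/2$ is optimal. We also construct graphs that are asymptotically almost surely temporally connected but have no spanner with fewer than $n^{11/10-o(1)}$ edges. The upper bound rests on a coalescence estimate for shortest paths that holds in every randomly weighted graph.

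**Keywords:** random temporal graph, temporal spanner, reachability preserver, random edge ordering, first-passage percolation

## 1 Introduction

The links of contact, communication, and transportation networks are usually available only at certain times. A *temporal graph* records this by attaching a time label to each edge of an *underlying graph*. A vertex reaches another if they are joined by a path with increasing labels. This relation is not transitive, and many basic facts about static graphs have no temporal counterpart.

One such fact is the existence of spanning trees. A *spanner* of a temporally connected graph is a set of edges that keeps it temporally connected. More generally, a *preserver* of a temporal graph is a set of edges that retains all of its reachabilities. Kempe, Kleinberg, and Kumar [16] asked how sparse a spanner can be guaranteed to be.

**Spanners in the Worst Case.** A labeled hypercube shows that $\Omega(n\log n)$ edges can be necessary [16]. Axiotis and Fotakis [3] raised this to $\Omega(n^2)$, and the quadratic bound persists when adjacent edges must have distinct labels [10]. Positive results have therefore restricted the underlying graph. For complete graphs, Casteigts, Peters, and Schoeters [11] obtained spanners of size $O(n\log n)$, and Baligacs [4] recently obtained linear size.

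**Spanners in Random Temporal Graphs.** Akrida, Gąsieniec, Mertzios, and Spirakis [2] found sparse spanners in complete and Erdős–Rényi graphs with random labels. Casteigts, Raskin, Renken, and Zamaraev [12] considered $G_{n,p}$ with a uniformly random edge order. They proved that $p=3\log n/n$ is the sharp threshold both for temporal connectivity and for spanners with $(2+o(1))n$ edges. Reachability under random labels has since been analyzed for nearly complete graphs [5], random geometric graphs [6], and inhomogeneous random graphs [8, 9].

**Arbitrary Graphs with a Random Schedule.** The spanner results for random labels assume a homogeneous underlying graph, while the lower bounds choose the labels with great care. This leaves the average-case form of the question of [16] open: *if an adversary chooses the graph and its edges are then ordered at random, how many edges are needed to preserve reachability?* We have not seen this form of the question treated before, and we know of no earlier general bound below the trivial $O(n^2)$.

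### 1.1 Contributions

We determine the answer up to a polylogarithmic factor.

**Main Theorem (informal).** *Order the edges of an $n$-vertex graph $G$ uniformly at random.*

1. *For every $G$, the expected size of a smallest preserver is at most $n^{3/2}(\log n)^{O(1)}$.*
2. *For some $G$, it is at least $n^{3/2}/(\log n)^{O(1)}$.*
3. *For some $G$, the result is asymptotically almost surely (a.a.s.) temporally connected, and every spanner has at least $n^{11/10}/(\log n)^{O(1)}$ edges.*

The three parts are Theorems 2, 3, and 4.

### 1.2 Discussion of the Results & Techniques

**Results.** A random schedule rules out the quadratic examples of [3] on every underlying graph. It does not guarantee near-linear spanners, so the conclusion of [12] depends on the structure of $G_{n,p}$. The exponent $3/2$ is exact for preservers. Under the additional promise of temporal connectivity, we show only that the exponent lies between $11/10$ and $3/2$.

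**Techniques.** We cut time at a random moment $t$. We then preserve the set that each vertex reaches before $t$, and the set that reaches it after $t$. Most of this work is done by a set of edges shared by all sources, which introduces a delay of about $n^{-1/2}$. Because $t$ is random, this delay costs each source only about $\sqrt n$ vertices, and we repair these with individual paths.

To bound the delay, we reveal the labels in two phases so that the labels hidden after the first phase remain independent. Becker et al. [5] exposed labels in phases, and joined forward and backward reachability sets, to find giant temporal components. Their phases are fixed time intervals, whereas ours depend on the edge.

The repair paths can be long, so we must show that they merge quickly. Perturbing the weights along a geodesic is an established way to prove coalescence on lattices [13]. We need an estimate that holds on every graph and on a polylogarithmic scale (Proposition 1). That scale agrees with the predictions of [7] for branching walks with selection.

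### 1.3 Organization

Section 2 gives definitions and decomposes the graph into clusters. Section 3 proves the coalescence estimate. Section 4 proves the upper bound, and Section 5 proves both lower bounds.

## 2 Preliminaries

Graphs are simple and undirected, logarithms are natural unless marked otherwise, and $n$ is sufficiently large. The notation $\tilde O$ hides an absolute power of $\log n$.

### 2.1 Temporal Graphs

As in [5], we write $\mathcal G\sim\mathcal F_1(G)$ if every edge $e$ of $G$ receives an independent uniform label $\lambda(e)\in(0,1)$. This induces a uniformly random edge order. A *temporal path* has increasing labels. We say that $u$ reaches $v$ *during* an interval if such a path from $u$ to $v$ has all its labels in that interval. We write $\operatorname{pres}(\mathcal G)$ for the size of a smallest preserver.

For a source $x$, let $a(v)$ be the earliest arrival time at $v$, with $a(x)=0$ and with $a(v)=1$ if $v$ is unreachable. The edges through which the reachable vertices are first reached form the *foremost tree* of $x$.

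In the *periodic version* of $\mathcal G$, each edge $e$ is available at all times in $\lambda(e)+\mathbb Z$. Its law is invariant under time shifts, and during $[0,1]$ it coincides with $\mathcal G$.

### 2.2 Shortest-Path Trees

The next lemma restates a device from the analysis of foremost trees and forests in [5, 12].

**Lemma 1 (Waiting Times).** *Start from a vertex set $S$ at time $t$ in the periodic version. There are independent uniform weights $w_e\in(0,1)$ such that each $v$ is first reached at time $t+\operatorname{dist}_w(S,v)$, along a shortest path.*

*Proof.* Expose the vertices in order of arrival. When the first endpoint of $e$ is reached, say at time $s$, put $w_e=(\lambda(e)-s)\bmod 1$. The label of $e$ has not yet been inspected, so $w_e$ is uniform and independent of the past. The process is now Dijkstra's algorithm for $w$. ∎

Suppose that $m$ edges leave the set reached after $s$ units of time. The remaining waiting time of each is uniform on an interval $(0,c)$ with $1-s\le c\le1$. Hence the next vertex is reached at a rate between $m$ and $m/(1-s)$. As in [14], this allows comparison with sums of exponential variables.

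Now fix a source $x$ and independent uniform weights. Let $T$ be the shortest-path tree of the component of $x$. Let $\gamma_v$ be its path from $x$ to $v$, and let $d(v)$ be the weight of $\gamma_v$. Every vertex counts as its own descendant. Almost surely, distinct paths have distinct weights in each of the finitely many weight vectors that we construct. We use the following immediate facts.

**Observation 1.**

1. *Lowering weights on $\gamma_u$ leaves the tree paths to all descendants of $u$ unchanged. Any tree path that changes contains a lowered edge afterwards.*
2. *Raising the weights of edges incident to proper descendants of $v$ leaves $d(v)$ unchanged and gives $v$ no new descendant.*
3. *Given $T$ and its weights, the other weights are independent, and that of $pq$ is uniform on $(|d(p)-d(q)|,1)$.*

**Observation 2 (Change of Variables).** *Fix $u$. For each path $\gamma$ from $x$ to $u$, let $\Psi_\gamma$ be an affine map of weight vectors with determinant at least $\rho>0$. Suppose that for every $w\in\mathcal A$, the vector $\Psi_{\gamma_u(w)}(w)$ lies in $\mathcal B\subseteq[0,1]^{E(G)}$ and has the same path $\gamma_u$ as $w$. Then $\mathbb P(\mathcal A)\le\mathbb P(\mathcal B)/\rho$.*

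Indeed, the images belonging to different paths $\gamma$ are disjoint.

### 2.3 Clusters

Call a graph *$h$-expanding* if every set $S$ of at most half of its vertices has at least $h|S|$ outgoing edges.

**Lemma 2 (Spreading in Expanders).** *In an $h$-expanding graph with at most $n$ vertices and independent uniform weights, all vertices are within distance $40\log n/h$ of a given vertex with probability at least $1-n^{-17}$.*

*Proof.* Let the graph have $m$ vertices. The largest distance $X$ is dominated by a sum of independent exponential variables with rates $hs'$, where $s'=\min\{s,m-s\}$ and $1\le s<m$. Therefore
$$\mathbb E e^{hX/2}\le\prod_s\Big(1-\frac1{2s'}\Big)^{-1}\le\exp\Big(\sum_s\frac1{s'}\Big)\le e^2n^2 .$$
Markov's inequality gives the claim. ∎

We decompose $G$ by the standard method of recursive cutting (cf. [15]). While some part is not $\sqrt n$-expanding, split it along a violating cut, and charge the cut edges to the smaller side. Each vertex is charged at most $\log_2n$ times, so at most $n^{3/2}\log_2n$ edges are cut. We call these edges *sparse*.

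The final parts with at least two vertices are the *clusters*, and their vertices and edges are *dense*. Each cluster has more than $\sqrt n$ vertices, so there are at most $\sqrt n$ clusters. Fix one vertex in each cluster as its *hub*.

Choose $\tau\in[40\log n/\sqrt n,\ 41\log n/\sqrt n]$ such that $1/\tau$ is an integer. The intervals $((i-1)\tau,i\tau]\subseteq[0,1]$ are called *slots*. Lemmas 1 and 2 and a union bound give the following.

**Corollary 1.**

1. *With probability at least $1-n^{-16}$ over the weights, every dense vertex has at least $\sqrt n$ vertices within distance $\tau$.*
2. *With probability at least $1-n^{-15}$ over the labels, every cluster is temporally connected during every slot.*

## 3 Coalescence in Shortest-Path Trees

This section concerns only the weighted graph. Its goal is the following theorem.

**Theorem 1 (Few Dense Vertices).** *There is a random variable $Z$ with $\mathbb EZ=\tilde O(\sqrt n)$ such that, simultaneously for all $Y\subseteq V(T)$, the union of the paths $\gamma_y$, $y\in Y$, contains at most $\tilde O(|Y|)+Z$ dense vertices.*

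We first show that few vertices start a long path of small weight. We then show that a slow path through many dense vertices has many vertices hanging from it. Throughout, put
$$g=\lceil20\log_2n\rceil,\qquad \ell=8g^2,\qquad b=2g^2\ell,\qquad J=g^5,\qquad R=Jb=16g^9 .$$

### 3.1 Fast Paths

A vertex $v$ is *$H$-fast* if it has a descendant $y$, exactly $R$ generations below it, with $d(y)\le d(v)+H$.

**Proposition 1 (Few Fast Vertices).** *For every graph on at most $n$ vertices and every $H>0$, the expected number $F(H)$ of $H$-fast vertices is at most $g^{29}nH$.*

The bound is trivial for $H\ge g^{-29}$. For $H\le n^{-2}$, counting paths gives $F(H)\le n^{R+1}H^R\le nH$. So fix $H\in(n^{-2},g^{-29})$ and put
$$k=\frac1{g^2RH}.$$
The *family* of $v$ consists of its descendants $z$ with $d(z)\le d(v)+3H$. Call $v$ *small* if its family has at most $k$ vertices, and *large* otherwise.

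The idea is to speed up one part of a path and slow down a later part, which hardly changes the probability. If the family stays small, it is unlikely to produce a competing route. The middle of the path then gets far ahead of all other routes, and we first show that this is very unlikely.

**Loose Vertices.** Let $g\le m\le b$. Suppose that $p$ has an ancestor $v$ exactly $m$ generations above it. Let $Q$ be the tree path from $v$ to $p$, and let $s$ be the weight of its last $g$ edges. We call $p$ *$m$-loose* if

- $v$ is small and $d(p)\le d(v)+H$, and
- each of the last $g$ vertices $y$ of $Q$ has distance at least $d(y)+s$ from $x$ in $G-E(Q)$.

**Lemma 3.** *For fixed $p$ and $m$, the event $\mathcal L$ that $p$ is $m$-loose has probability at most $2^{1-g}$.*

*Proof.* Call a pair $(z,y)$ *dangerous* if $y$ is among the last $g$ vertices of $Q$, the edge $f=zy$ is not on $\gamma_p$, $w_f\le2H$, and $z$ belongs to the family of $v$ in $G-f$.

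Fix all weights except $w_f$, and suppose that for some value of $w_f$ the event $\mathcal L$ holds and $(z,y)$ is dangerous. By Observation 1(2), $\mathcal L$ then holds, with the same $Q$, for every $w_f\in[2H,1]$. For these values $z$ is also in the family of $v$, since a tree path using $f$ passes through $y$. Hence
$$\mathbb P(\mathcal L,\ (z,y)\text{ dangerous})\le4H\cdot\mathbb P(\mathcal L,\ z\text{ in the family of }v,\ y\text{ among the last $g$ vertices of }Q).$$
Summing over pairs, $\mathcal L$ holds together with some dangerous pair with probability at most $4Hkg\,\mathbb P(\mathcal L)\le\mathbb P(\mathcal L)/2$.

Now suppose that $\mathcal L$ holds with no dangerous pair, and double the weights of the last $g$ edges of $Q$. We claim that $\gamma_p$ does not change.

Otherwise, among the vertices of $\gamma_p$ whose tree path changes, let $y$ have the least new distance. It is one of the last $g$ vertices of $Q$, and its new distance is less than $d(y)+s\le d(v)+2H$. By minimality, its new tree path ends with an edge $f=zy$ that is not on $\gamma_p$. So the distance $d^f(z)$ of $z$ in $G-f$ under the old weights satisfies
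$$d^f(z)+w_f<d(y)+s .$$
If $z$ is not a descendant of $v$ in $G-f$, then its tree path there avoids $E(Q)$, which contradicts looseness. If it is a descendant, then $(z,y)$ is dangerous. This proves the claim.

Doubling has determinant $2^g$, so Observation 2 gives $\mathbb P(\mathcal L)/2\le2^{-g}$. ∎

**Active Vertices.** For $0\le j\le J$, let $L_j$ be the set of vertices $u$ that have a descendant $y$, exactly $jb$ generations below, with $d(y)\le d(u)+H$. Thus $L_J$ is the set of $H$-fast vertices.

Fix $j<J$. Call $u$ *active* if $u\in L_j$ and $u$ has an ancestor $\pi(u)$, exactly $b$ generations above it, with $d(u)\le d(\pi(u))+H$. Let $A_j$ and $B_j$ be the numbers of active vertices $u$ for which $\pi(u)$ is small and large, respectively.

**Lemma 4 (Rescaling).** $\mathbb EA_j\le16e^9g^3\,\mathbb EB_j+n^{-6}$.

*Proof.* Weight vectors with an entry below $n^{-10}$ contribute at most $n^{-7}$ to $\mathbb EA_j$, and we discard them. Let $u$ be active with $v=\pi(u)$ small.

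Split the path from $v$ to $u$ into $2g^2$ segments of $\ell$ edges, with weights $S_1,S_2,\dots$. Some index $i$ satisfies
$$S_{i+1},\,S_{i+2}\le(1+1/g)S_i .$$
Otherwise we could advance $g^2-1$ times, by one or two segments each time, and the segment weight would grow by a factor of at least $(1+1/g)^{g^2-1}>n^{10}$. Fix the least such $i$.

For $0\le\alpha\le1/(2g)$, obtain $w^\alpha$ from $w$ by multiplying the weights in segment $i$ by $e^{-\alpha}$ and those in segment $i+2$ by $e^{(1-2/g)\alpha}$. This map has determinant $e^{-2\ell\alpha/g}\ge e^{-8}$. The weight of every initial part of $\gamma_u$ is non-increasing in $\alpha$, because
$$(1-2/g)e^{\alpha}S_{i+2}\le(1-1/g)e^\alpha S_i\le e^{-\alpha}S_i .$$
In particular, all weights stay in $[0,1]$.

We increase $\alpha$ in $4g$ rounds of length $1/\ell$, each made of $n^{20}$ equal steps. One step changes the weights by a total of at most $\eta=3H/(\ell n^{20})$. We continue as long as $\gamma_u$ is unchanged and $u$ is active.

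At the start of each round we form a *test vector*, by multiplying the current weights in segment $i$ by a further factor $e^{-1/\ell}$. By Observation 1(1), $\gamma_u$ is unchanged and $u$ is active in the test vector. If $v$ is large there, we stop. Otherwise $v$ is small throughout the round, by Observation 1(2), since all vectors of the round are coordinatewise at least the test vector. The process ends in one of three ways.

*Case 1: $v$ is large in a test vector.* There are at most $8g^3$ choices for $i$ and the round, and each corresponding map has determinant at least $e^{-9}$. By Observation 2, the expected number of such $u$ is at most $8e^9g^3\,\mathbb EB_j$.

*Case 2: some step changes $\gamma_u$ or makes $u$ inactive.* Consider the weights just before this step. Let $y$ be the first vertex, in a fixed order, that witnesses $u\in L_j$. The step must change $\gamma_y$, so let $P$ be the new tree path to $y$. Before the step, $P$ has weight at most $d(y)+\eta$.

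Define the *slack* of a directed edge $p\to q$ as $d(p)+w_{pq}-d(q)\ge0$. The slacks along $P$ sum to at most $\eta$. A tree edge traversed upwards has slack $2w_{pq}>\eta$. Hence $P$ consists of downward tree edges and of at least one *tight* edge, by which we mean a non-tree edge $pq$ with $w_{pq}\le|d(p)-d(q)|+\eta$.

Suppose that the graph has only one tight edge. Then $P$ follows $\gamma_z$ for some $z$, takes the tight edge to a vertex $z'$ of $\gamma_y$, and follows $\gamma_y$ from there. If $z$ were not a descendant of $v$, the step would not change the weight of $P$ up to $z'$. The step does not increase the weight of $\gamma_y$ up to $z'$, so $P$ could not become shorter than $\gamma_y$. Thus $z$ is a descendant of $v$. Since $P$ is a path, $z'$ lies strictly below $v$. Moreover, $d(z)\le d(z')+\eta\le d(v)+3H$.

So before the step, $u$ is active, $v$ is small, and one of the following holds:

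- there are two tight edges;
- a tight edge joins the family of $v$ to one of the at most $R$ vertices of $\gamma_y$ below $v$.

For fresh uniform weights, two given edges are both tight with probability at most $\eta^2$. This follows by conditioning on all other weights. By Observation 1(3), the second alternative has probability at most $2\eta kR$ given $T$ and its weights. We apply Observation 2 to each choice of $i$ and of the step. The expected number of $u$ in Case 2 is then at most
$$2g^2\cdot4gn^{20}\cdot e^8\big(2\eta kR\,\mathbb EA_j+n^5\eta^2\big)\le\frac{6e^8}{g}\,\mathbb EA_j+n^{-14}\le\frac12\mathbb EA_j+n^{-14}.$$

*Case 3: we reach $\alpha=1/(2g)$.* Segment $i+1$ contains $g$ consecutive edges of total weight $s\le S_{i+1}/(8g)\le S_i/(4g)$. Let $p$ be their lower end, and let $Q$ be the path from $v$ to $p$. The distances of the vertices in segment $i+1$ have dropped by
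$$\big(1-e^{-1/(2g)}\big)S_i\ge S_i/(4g)\ge s .$$
No weight outside $Q$ has dropped. So $p$ is $m$-loose in the final vector for some $m$. By Lemma 3 and Observation 2, the expected number of such $u$ is at most $n\cdot2g^2e^8\cdot nb\,2^{1-g}\le n^{-14}$.

Adding the three cases and rearranging proves the lemma. ∎

*Proof of Proposition 1.* Let $X$ be the number of large vertices. We have $A_j+B_j\le|L_j|$. Every vertex of $L_{j+1}$ equals $\pi(u)$ for some active $u$, so $|L_{j+1}|\le A_j+X$. Since $16e^9g^3\le g^4-1$, Lemma 4 gives
$$\mathbb E|L_{j+1}|\le(1-g^{-4})\,\mathbb E|L_j|+\mathbb EX+n^{-6}.$$
Iterating $J=g^5$ times yields $F(H)\le g^4\,\mathbb EX+n^{-5}$.

Put $H'=H/(2g^4)$. We claim that a vertex $z$ lies in the families of at most $(6g^4+1)R$ vertices that are not $H'$-fast. At most $R$ of these ancestors are fewer than $R$ generations above $z$. For each of the others, the next $R$ edges towards $z$ weigh more than $H'$. Each residue class of depths modulo $R$ therefore contains at most $3H/H'=6g^4$ of them. This proves the claim, and it follows that $\mathbb EX\le F(H')+7g^4Rn/k$.

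We now use induction on the number of divisions by $2g^4$ needed to bring $H$ below $n^{-2}$. It gives
$$F(H)\le g^4\cdot g^{29}nH'+7g^{10}R^2nH+n^{-5}\le g^{29}nH .\qquad∎$$

### 3.2 Slow Paths

From now on, *fast* means $3R\tau$-fast. By Proposition 1, the expected number of fast vertices is $\tilde O(\sqrt n)$.

Let $P$ be a descending path of $T$ with last vertex $y$. A vertex $z$ *hangs from* a vertex $v$ of $P$ if $v$ is the last common vertex of $\gamma_z$ and $\gamma_y$. Put $M=g(R+1)$ and $r=2RM+1$.

**Lemma 5.** *With probability at least $1-n^{-15}$, the following holds. If a descending path has at least $r$ dense vertices and no fast vertex, then at least $\sqrt n$ vertices hang from its inner vertices.*

*Proof.* Fix the last vertex $y$ and the depth $c$ of the first vertex. A *block* is a subpath of $\gamma_y$ with $2R$ edges whose middle vertex is dense. Starting at depth $c$, choose edge-disjoint blocks greedily, each as early as possible. This choice depends only on $\gamma_y$ and $c$. Each choice uses up at most $2R$ dense vertices, so a path with $r$ dense vertices yields at least $M$ blocks.

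Call a block *thin* if each of its halves contains an edge of weight at least $3\tau$ and fewer than $\sqrt n$ vertices hang from its inner vertices. Let $\mathcal E_j$ be the event that the conclusion of Corollary 1(1) holds, there are at least $M$ blocks, and the first $j$ of them are thin.

Suppose that $\mathcal E_{j+1}$ holds, and let $u$ be the middle vertex of block $j+1$. Subtract $3\tau$ from an edge $e$ of weight at least $3\tau$ in the first half of this block. By Observation 1(1), $\gamma_y$ is unchanged and $\mathcal E_j$ still holds.

Let $z$ be one of the at least $\sqrt n$ vertices within distance $\tau$ of $u$. Its old distance from $x$ is at least $d(u)-\tau$, and its new distance is at most $d(u)-2\tau$. So its new tree path uses $e$. Its new distance exceeds that of $u$ by at most $\tau$, so this path does not use the edge of weight at least $3\tau$ in the second half of the block. Hence $z$ hangs from an inner vertex of the block, and the block is no longer thin.

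There are $R$ positions for $e$, and translations have determinant $1$. Observation 2 gives $\mathbb P(\mathcal E_{j+1})\le R\,\mathbb P(\mathcal E_j\setminus\mathcal E_{j+1})$. Therefore
$$\mathbb P(\mathcal E_M)\le\Big(\frac R{R+1}\Big)^M\le e^{-g}.$$

On a path without fast vertices, any $R$ consecutive edges include one of weight at least $3\tau$. So a path violating the lemma implies $\mathcal E_M$, unless the conclusion of Corollary 1(1) fails. A union bound over $y$ and $c$ completes the proof. ∎

*Proof of Theorem 1.* Let $X'$ be the number of fast vertices. If the conclusion of Lemma 5 fails, put $Z=n$. Otherwise put $Z=(r+1)(X'+\sqrt n)$. Then $\mathbb EZ=\tilde O(\sqrt n)$, and we may assume that the conclusion holds.

Let $T_Y$ be the union of the paths $\gamma_y$, $y\in Y$. Delete from $T_Y$ the fast vertices and the vertices with at least two children in $T_Y$. This deletes at most $|Y|+X'$ vertices and leaves at most $2|Y|+X'$ descending paths. Cut each of these paths into disjoint pieces with $r$ dense vertices, and a remainder with fewer.

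If $z$ hangs from an inner vertex $v$ of a piece, then $v$ is the last vertex of $\gamma_z$ in $T_Y$. So each $z$ is counted for at most one piece, and by Lemma 5 there are at most $\sqrt n$ pieces. Hence $T_Y$ has at most $(2r+1)|Y|+Z$ dense vertices. ∎

## 4 Upper Bound for Arbitrary Graphs

**Theorem 2 (Main Result).** *There is an absolute constant $C$ such that $\mathbb E\operatorname{pres}(\mathcal G)\le n^{3/2}(\log n)^C$ for every $n$-vertex graph $G$ and $\mathcal G\sim\mathcal F_1(G)$.*

By Markov's inequality, the same bound holds a.a.s. with $C+1$ in place of $C$. In particular, a.a.s. $\mathcal G$ is either not temporally connected or has a spanner with $\tilde O(n^{3/2})$ edges.

We first define the shared edges. Let $E_0$ consist of all sparse edges together with, for each cluster and each slot, the foremost tree of the hub inside that cluster during that slot. Then
$$|E_0|\le n^{3/2}\log_2n+n/\tau=\tilde O(n^{3/2}).$$

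Now fix a source $x$. Let $\sigma$ be the subtree of its foremost tree spanned by $x$ and the reachable hubs. Let $a^*(v)\ge a(v)$ be the earliest arrival time at $v$ using only $E_0\cup E(\sigma)$, again with the value $1$ if $v$ is not reached.

A foremost path can be rerouted through the hub of the last cluster it visits, at the price of a delay of $3\tau$. The rerouted path may then miss its later edges. We show that, in distribution, no further time is lost.

**Lemma 6 (Delay).** *For every vertex $v$ and every $t\in[0,2/3]$,*
$$\mathbb P(a^*(v)\le t+3\tau)\ge\mathbb P(a(v)\le t)-2n^{-15}.$$

*Proof.* We reveal the labels that determine $\sigma$, and then shift the others.

**Phase 1.** The *targets* are the vertices of $\sigma$ and all hubs. A *shortcut* is a temporal path with at least one edge that ends at a target $y$ and has all labels below $a(y)$. No shortcut starts at $x$.

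For a vertex $u$, let $\beta(u)$ be the maximum of the following numbers: $0$, the first labels of the shortcuts starting at $u$, and $a(u)$ if $u$ is a target. For an edge $e=uu'$, put $m(e)=\max\{\beta(u),\beta(u')\}$. Call $e$ *early* if $\lambda(e)\le m(e)$, and *late* otherwise.

The edges of $\sigma$ are early. So are the edges of shortcuts, since a nonempty suffix of a shortcut is a shortcut.

We claim that *every edge of the foremost tree outside $\sigma$ is late*. Let $u$ be reachable. A shortcut from $u$ must have first label below $a(u)$. Otherwise we could append it to the foremost path to $u$, cancelling the common edge if the two labels coincide, and reach a target too soon. Thus $\beta(u)\le a(u)$, with strict inequality if $u\notin V(\sigma)$. A tree edge outside $\sigma$, from a parent $u$ to a child $u'$, has label $a(u')$. This label exceeds both $\beta(u')$ and $a(u)\ge\beta(u)$, which proves the claim.

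Next, delete each late edge $e$ or give it an arbitrary new label above $m(e)$. Consider a temporal path in the modified graph that ends at a target $y$ and has all labels below $a(y)$. Suppose that it has a late edge, and let the last one be $e$, traversed towards $u$. The rest of the path is empty or is an original shortcut from $u$. So the new label of $e$ is below $\beta(u)\le m(e)$, a contradiction.

Hence these paths are exactly the original shortcuts, and none starts at $x$. It follows that the modification preserves the arrival times at the targets, the tree $\sigma$, the function $\beta$, and the set of early edges.

In particular, $m$ can be computed from the early edges and their labels alone. Conditioned on these, the late labels are independent, and $\lambda(e)$ is uniform on $(m(e),1)$.

**Phase 2.** Obtain $\lambda'$ from $\lambda$ by rotating each late label cyclically by $3\tau$ within $(m(e),1)$. Then $\lambda'$ has the same law as $\lambda$ and the same tree $\sigma$. With probability at least $1-2n^{-15}$, both labelings satisfy the conclusion of Corollary 1(2). Assume this, and assume that $a(v)\le t$ under $\lambda$. We show that $a^*(v)\le t+3\tau$ under $\lambda'$.

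Let $z$ be the last vertex on the foremost path to $v$ that is dense or belongs to $\sigma$. If $z\in V(\sigma)$, then $\sigma$ reaches $z$ at time $a(z)$ under $\lambda'$ as well.

Otherwise, consider the first two full slots after time $a(z)$. Under $\lambda$, the hub of the cluster of $z$ is reached by the end of the first of them. So $\sigma$ reaches it by then under $\lambda'$. During the second slot, the set $E_0$ for $\lambda'$ leads from the hub to $z$. In both cases $z$ is reached by time $a(z)+3\tau$.

The edges of the path after $z$ are sparse and late, and their labels are at most $2/3$. So they belong to $E_0$, and each of their labels increases by exactly $3\tau$. They lead from $z$ to $v$ by time $t+3\tau$. ∎

*Proof of Theorem 2.* Choose $t$ uniformly from $[1/3,2/3]$, independently of $\mathcal G$. For a source $x$, call $v$ *lost* if $a(v)\le t<a^*(v)$. Given $t$, Lemma 6 bounds the probability of this event by
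$$\mathbb P(a(v)\le t)-\mathbb P(a^*(v)\le t)\le\mathbb P(t-3\tau<a(v)\le t)+2n^{-15}.$$
The average of the right-hand side over $t$ is at most $9\tau+2n^{-15}$. So the expected number of lost vertices is $\tilde O(\sqrt n)$.

Let $E_x$ be the set of dense edges on the foremost paths from $x$ to the lost vertices and to the reachable hubs. By Lemma 1, these paths lie in a shortest-path tree for independent uniform weights. Each dense edge of that tree has its own dense lower endpoint. Theorem 1 holds for all sets $Y$ simultaneously, so it gives $\mathbb E|E_x|=\tilde O(\sqrt n)$.

The set $E_0\cup E_x$ contains $\sigma$ and the foremost paths to all lost vertices. Hence $E^+=E_0\cup\bigcup_xE_x$ preserves all reachabilities during $[0,t]$, and $\mathbb E|E^+|=\tilde O(n^{3/2})$.

Replacing $(\lambda,t)$ by $(1-\lambda,1-t)$ does not change the joint law. So the same construction gives a set $E^-$ of expected size $\tilde O(n^{3/2})$ that preserves all reachabilities during $[t,1]$. Every temporal path splits into a part before $t$ and a part after $t$. Therefore $E^+\cup E^-$ is a preserver. ∎

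## 5 Lower Bounds

Both constructions force many pairs of vertices to cross a random graph in a time that barely suffices. Such pairs can share very few edges.

### 5.1 Crossing a Random Core

Let $N^{1/10}\le D\le\sqrt N$ and $\theta=(\log N+20)/D$. The *core* has a vertex set $U$ of size $N$. Give each pair of its vertices an independent uniform label in $(0,N/D)$, and keep the pairs with labels below $1$. The result is $G_{N,D/N}$ with independent uniform labels. After rescaling time, Lemmas 1 and 2 apply to it as to $K_N$.

The first lemma is a variant of the target set reachability theorem of [5].

**Lemma 7 (Crossing).** *Let $S,S'\subseteq U$ be disjoint sets of size $L\le N/4$, and let $I\subseteq[0,1]$ be an interval of length $\theta$. With probability at least $(1-e^{-L})(1-(2/3)^L)$, some vertex of $S$ reaches some vertex of $S'$ during $I$.*

*Proof.* The time that $S$ needs to reach at least $N/2$ vertices is dominated by a sum of independent exponential variables with means $\mu_s=N/(Ds(N-s))$, for $L\le s<N/2$. We have
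$$\sum_s\mu_s\le\frac{\log N+2}D,\qquad\sum_s\mu_s^2\le\frac8{D^2L}.$$
The exponential moment bound with parameter $\xi=DL/16$ shows that the sum exceeds $\theta$ with probability at most $\exp(\xi^2\sum_s\mu_s^2-18\xi/D)\le e^{-L}$.

Given their number, the vertices reached outside $S$ form a uniformly random subset of $U\setminus S$. If at least $N/2$ vertices are reached, this subset contains at least a third of $U\setminus S$. It then misses $S'$ with probability at most $(2/3)^L$. ∎

**Lemma 8 (Congestion).** *Let $S,S'\subseteq U$ be disjoint sets of size at most $\sqrt N\log^3N$, and let $I\subseteq[0,1]$ be an interval of length at most $\theta+8/D$. With probability at least $1-N^{-5}$, the following holds. Any edge set that connects $P$ pairs of $S\times S'$ during $I$ has at least $P/(2\log^{10}N)$ edges with labels in $I$.*

*Proof.* Fix $v\in U$. The number of vertices that $v$ reaches during the second half of $I$ is dominated by a Yule process of rate $D(1+O(\log N/N))$ run for time $(\log N+28)/(2D)$. This is a geometric variable of mean $O(\sqrt N)$. So it is at most $\sqrt N\log^{3/2}N$ with probability $1-N^{-\omega(1)}$.

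Given its size, the set reached is uniformly random apart from $v$. By the Chernoff bound for the hypergeometric distribution, it contains at most $\log^5N$ vertices of $S'$ with probability $1-N^{-\omega(1)}$. In the same way, at most $\log^5N$ vertices of $S$ reach $v$ during the first half of $I$. Assume that both bounds hold for all $v$.

At the midpoint of $I$, each connecting path is at some vertex $v$, which is an endpoint of one of its edges. Each $v$ serves at most $\log^{10}N$ pairs in this way. So the edges of the paths cover at least $P/\log^{10}N$ vertices. ∎

### 5.2 Optimality of the Exponent

**Theorem 3.** *For every sufficiently large $n$, there is an $n$-vertex graph $G$ such that $\mathcal G\sim\mathcal F_1(G)$ satisfies $\mathbb E\operatorname{pres}(\mathcal G)=\Omega(n^{3/2}/\log^{11}n)$.*

*Proof.* Take a core with $N=\lfloor n/2\rfloor$ and $D=\sqrt N$. Attach a leaf to each core vertex, and add an isolated vertex if $n$ is odd.

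For $1\le i\le1/(2\theta)-1$, put $t_i=2i\theta$. Let $S_i$ be the set of core vertices whose leaf edge has its label in $(t_i-1/D,t_i]$. Define $S_i'$ in the same way for the interval $(t_i+\theta,t_i+\theta+1/D]$. These sets are independent of the core. Both have size at most $2\sqrt N$ with probability at least $1-N^{-5}$.

Let $P_i$ be the number of pairs in $S_i\times S_i'$ that are connected during $(t_i,t_i+\theta]$. Lemma 7 with $L=1$ gives
$$\mathbb EP_i\ge\frac{N(N-1)}{5D^2}=\Omega(N).$$

For each such pair, the first leaf reaches the second. Every temporal path between the two leaves crosses the core during $I_i=(t_i-1/D,\ t_i+\theta+1/D]$. By Lemma 8, with probability at least $1-2N^{-5}$ every preserver has at least $P_i/(2\log^{10}N)$ core edges with labels in $I_i$.

There are $\Omega(\sqrt N/\log N)$ intervals $I_i$, and they are disjoint. This proves the bound on average over the underlying graph of the core, so some choice of that graph attains it. ∎

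### 5.3 Temporally Connected Graphs

The graph of Theorem 3 is not temporally connected. To obtain connectivity, we replace its leaves by gadgets whose travel times are nearly deterministic. As in [3], we then connect the remaining pairs by routes that are useless to the critical pairs.

**Theorem 4.** *There are graphs $G$ of arbitrarily large order $n$ such that a.a.s. $\mathcal G\sim\mathcal F_1(G)$ is temporally connected and every spanner of $\mathcal G$ has at least $n^{11/10}/(\log n)^{O(1)}$ edges.*

Let $D$ be a large integer, and put $N=D^{10}$, $L=\lceil\log^2N\rceil$, and $K=\lceil D^2\log^4N\rceil$.

**Delay Lines.** Let $\mu$ be the expected time that one vertex needs to reach another given vertex in the periodic version of a randomly labeled clique of order $K$. Then $\mu\ge1/K$, since $1/K$ is the expected time to leave the first vertex.

A *line of duration* $\alpha\in(0,1)$ is a chain of $\lceil\alpha/\mu\rceil\le K$ cliques of order $K$, in which consecutive cliques share one vertex. Its two *ends* are further vertices of the first and last cliques. The ends and the shared vertices are its *joints*. A line has at most $K^2$ vertices.

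**Lemma 9.** *With probability at least $1-N^{-10}$, the following hold in the periodic version of a line of duration $\alpha$, for every starting time $t\in[0,1]$.*

1. *Every vertex reaches every other vertex by time $t+\alpha+1/D$.*
2. *Neither end reaches the other end before time $t+\alpha-1/D$.*

*Proof.* Put $\rho=80\log N/K=o(1/D)$. By Lemma 2, from a fixed time a given vertex reaches its whole clique within time $\rho$ with probability at least $1-N^{-17}$. It always does so within time $1$, so $\mu\le2\rho$.

From a fixed time, the travel time between two joints that are $c$ cliques apart is a sum of $c$ independent variables of mean $\mu$. This follows from shift invariance and the independence of the cliques. Truncate these variables at $\rho$ and apply Hoeffding's inequality. The sum is then within $1/(2D)$ of $c\mu$, except with probability at most
$$KN^{-17}+2\exp\big(-\Omega(1/(D^2K\rho^2))\big)\le2KN^{-17}.$$

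Take a union bound over all vertices, all pairs of joints, and all starting times in $[0,3]$ that are multiples of $\rho$. Arrival times are monotone in the starting time. So other starting times, and vertices that are not joints, cause an additional error of only $O(\rho)$. ∎

**The Construction.** Take a core with parameters $N$ and $D$. Put
$$m=\lfloor1/(200\theta)\rfloor,\qquad h=0.4-\theta/2-2/D,\qquad\alpha_i=0.1+2i\theta\quad(1\le i\le m).$$
Thus $\alpha_i\in[0.1,0.11]$. For each *class* $i\le m$, add $\sqrt N$ *left terminals* and $\sqrt N$ *right terminals*. Two terminals are *opposite* if they have the same class and different sides. Now add the following lines, which are disjoint except for their ends.

- Each terminal gets a *handle*, which is a line of duration $h$ leading to a new vertex, its *tip*.
- Each terminal of class $i$ is joined by $L$ lines to $L$ core vertices, its *ports*. These lines have duration $\alpha_i$ for left terminals and $0.2-\alpha_i$ for right terminals. All ports are distinct.
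- Write the class numbers in binary with $\lceil\log_2N\rceil$ digits, so that the leading digit is always $0$. For each position and each $c\in\{0,1\}$, add a *relay* vertex. Join it by lines of duration $0.09$ to the left terminals with digit $c$ in that position, and to the right terminals with digit $1-c$.

The relays form a bit gadget in the style of [1]. Two terminals share a relay if and only if they are not opposite. There are $\tilde O(N^{3/5})$ lines, each with $\tilde O(N^{2/5})$ vertices, so $N\le n=\tilde O(N)$.

*Proof of Theorem 4.* A.a.s. the conclusion of Lemma 9 holds for all lines. By Lemma 2, the core is also a.a.s. temporally connected during both $[0,0.1]$ and $[0.9,1]$. We assume both events.

**Connectivity.** Put $t_0=h+1/D$. Every line has a terminal as an end and has duration at most $h$. Every core vertex reaches a port by time $0.1$. So every vertex reaches a terminal by time $t_0$. Symmetrically, every vertex is reached from a terminal during $[1-t_0,1]$.

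It remains to connect the terminals during $[t_0,1-t_0]$, an interval of length $0.2+\theta+2/D$. Terminals that are not opposite are connected through a relay within time $0.18+2/D$. For an ordered pair of opposite terminals, the lines to and from the ports take at most $0.2+2/D$ in total. This leaves a fixed interval of length $\theta$ for crossing the core. By Lemma 7, the crossing fails with probability $N^{-\omega(1)}$. A union bound shows that $\mathcal G$ is a.a.s. temporally connected.

**Size of a Spanner.** Consider a temporal path from the tip of a left terminal of class $i$ to the tip of an opposite terminal. It traverses both handles and an even number of other lines, since each of those joins a terminal to a relay or to the core. Four or more such lines would take, together with the handles, time at least $2h+0.36-6/D>1$. So there are exactly two. As the terminals share no relay, the path crosses the core from a port of the first terminal to a port of the second.

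By Lemma 9(2) and the identity $2h+0.2+\theta+4/D=1$, this crossing takes place during
$$I_i=[\,h+\alpha_i-2/D,\ \ h+\alpha_i+\theta+6/D\,].$$
Every spanner must therefore connect, during $I_i$, at least $N$ distinct pairs consisting of a left port and a right port of class $i$. The two sets of ports have size $L\sqrt N$.

By Lemma 8, a.a.s. every spanner has at least $N/(2\log^{10}N)$ core edges with labels in $I_i$, for every $i$. The intervals $I_i$ are disjoint, so every spanner has at least
$$\frac{mN}{2\log^{10}N}=\Omega\Big(\frac{N^{11/10}}{\log^{11}N}\Big)$$
edges. Finally, by averaging, we can fix an underlying graph for the core for which the failure probability over the labels is $o(1)$. ∎
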